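\documentclass[11pt]{article}

\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The packing conjectures of \.Zak and Wojda for large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Two graphs of order $n$ {\em pack} if $K_n$ contains edge-disjoint copies of them.
We prove that for every $\varepsilon>0$, all sufficiently large $n$ and all $k\ge 4$,
two graphs of order $n$ and maximum degree at most $n-k$ pack whenever they have fewer than
$\min\{2n-2k+(k-1)\sqrt k,\,(3-\varepsilon)n\}$ edges together.
The first term is best possible whenever $k$ is a square, and the constant $3$ cannot be increased.
This extends a theorem of Bollob\'as and Eldridge and implies, for large $n$, a conjecture of \.Zak
that was known up to an additive constant.
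We also prove, for all sufficiently large $n$, Wojda's conjecture of 1985 on packing two digraphs.
\end{abstract}

\section{Introduction}

Bollob\'as and Eldridge \cite{BE} proved that two graphs $G$ and $H$ of order $n\ge 10$ and maximum degree
at most $n-2$ pack if $e(G)+e(H)\le 2n-3$. Here $e(G)$ is the number of edges of $G$, and the graphs
{\em pack} if some bijection $V(G)\to V(H)$ maps no edge of $G$ to an edge of $H$.
The bound is sharp, and Teo and Yap \cite{TY} listed the pairs with $2n-2$ edges that do not pack.

For large $n$ these pairs have a vertex adjacent to almost all others, which suggests that a smaller
maximum degree allows more edges. Bollob\'as and Eldridge conjectured that when the maximum degrees are at most $n-k$,
each graph may have $ckn$ edges, for an absolute constant $c>0$. This was refuted by Bollob\'as, Kostochka and Nakprasit \cite{BKN}.
\.Zak \cite{Zak} proposed a precise trade-off. Writing $\Delta=\max\{\Delta(G),\Delta(H)\}$, he conjectured that $G$ and $H$ pack whenever
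\begin{equation}\label{e:zak}
\Delta\le n-2 \qquad\mbox{and}\qquad e(G)+e(H)+\Delta\le 3n-7,
\end{equation}
and he proved this with $3n-O(n^{3/4})$ in place of $3n-7$.
Gy\H{o}ri, Kostochka, McConvey and Yager \cite{GKMY} improved the bound to $3n-C$ for a large constant $C$.
They also observed that small values of $n$ must be excluded, as $4K_3$ and $K_5\cup 7K_1$ do not pack.

If $\Delta=n-k$, then (\ref{e:zak}) allows $2n+k-7$ edges. Our main result shows that the true gain over $2n$
is about $k^{3/2}$, until the total approaches $3n$.

\begin{theorem}\label{t:main}
For every $\varepsilon>0$ there is an $n_0$ such that the following holds for all $n\ge n_0$ and all integers $k\ge 4$.
If $G$ and $H$ are graphs of order $n$ and maximum degree at most $n-k$, and
$$
e(G)+e(H)<\min\left\{2n-2k+(k-1)\sqrt k,\ (3-\varepsilon)n\right\},
$$
then $G$ and $H$ pack.
\end{theorem}

\begin{corollary}\label{c:zak}
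For all sufficiently large $n$, any two graphs of order $n$ that satisfy (\ref{e:zak}) pack.
\end{corollary}

Both terms in Theorem \ref{t:main} are needed. Let $k=s^2\ge 4$ and $n\ge 2k$, and let each of $G$ and $H$ be the disjoint union of
the star $K_{1,n-k}$ and $s-1$ copies of $K_{s+1}$. Together they have exactly $2n-2k+(k-1)\sqrt k$ edges.
In a packing the two centers cannot coincide, and they cannot both lie on leaves. So one center lies on a vertex of a clique.
The other $s$ vertices of this clique must then lie on an independent set of non-neighbors of that center, and there is no such set.

For the second term we use a construction of the kind given in \cite{BKN}. Let $G$ consist of two stars of nearly equal order.
Let $H$ have three special vertices, and join every other vertex to two of them, using the three pairs as equally as possible.
Then $\Delta\le 2n/3$ and $e(G)+e(H)=3n-8$. For large $n$ the degrees prevent a center from lying on a special vertex.
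Hence the images of the two centers have a common neighbor in $H$, and no leaf of $G$ can be placed there.

Our second result concerns digraphs, in which opposite arcs are allowed but loops and parallel arcs are not.
Two digraphs of order $n$ pack if some bijection maps no arc of the first to an arc of the second.
In 1985 Wojda \cite{Woj} conjectured that the following statement holds for every $n$.

\begin{theorem}\label{t:wojda}
Let $n$ be sufficiently large and let $2\le m\le n/2$. Any digraph of order $n$ with at most $n-m$ arcs
packs with any digraph of order $n$ with fewer than $2n-\lfloor n/m\rfloor$ arcs.
\end{theorem}

The bound is sharp: a union of $m$ out-stars of nearly equal order does not pack with a digraph having
a vertex of in-degree $n-1$ and out-degree $n-\lfloor n/m\rfloor+1$.
Konarski and \.Zak \cite{KZ} proved the conjecture for $m\ge\sqrt{8n}+O(1)$. Recently Cisi\'nski and \.Zak \cite{CZ}
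proved it when $m$ exceeds an absolute constant and $n$ is large enough compared with $m$.
These results do not reach the small values of $m$, however large $n$ is.
The threshold for $n$ in Theorem \ref{t:wojda} is independent of $m$, so only finitely many pairs $(n,m)$ are left undecided.

The proofs rest on an idea of Alon and Yuster \cite{AY}. A vertex $v$ of high degree is matched with a vertex $x$ of low degree
in the other graph, and at the same time all neighbors of $x$ are matched with an independent set of non-neighbors of $v$.
From then on $v$ imposes no constraint. In \cite{AY} one of the graphs has maximum degree $O(\sqrt n)$.
Here both may have vertices of linear degree, so the neighbors of $x$ may themselves need this treatment.
We close the resulting chain of demands by choosing the low-degree vertices from suitable sunflowers.
Two other ingredients come from earlier work. Fang and Hou \cite{FH}, who study near packings of a graph with itself,
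also treat a bounded set of high-degree vertices first and finish with the Local Lemma, and our Lemma \ref{l:lll} is essentially theirs.
Covering high-degree vertices by tree components is a standard device in this area; see, for example, \cite{CZ}.

Section 2 contains the proofs of Theorem \ref{t:main} and Corollary \ref{c:zak}. In Section 3 we apply the same lemmas to digraphs.
Section 4 discusses what remains open.

\section{Proof of the main result}

Let $G$ and $H$ be graphs of order $n$. We write $d(v)$ and $N(v)$ for the degree and the neighborhood of a vertex in its own graph,
and $N[U]$ for the set consisting of $U$ and all neighbors of its vertices. A vertex is not counted among its own non-neighbors.

We build packings by {\em matching} vertices of $G$ with vertices of $H$. Two matched pairs {\em clash} if their vertices are adjacent
both in $G$ and in $H$. A {\em partial packing} is a set of disjoint pairs no two of which clash.
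A pair is {\em closed} if at least one of its two vertices has no unmatched neighbor, and {\em open} otherwise.
A closed pair cannot clash with any pair added later, so we are free to delete the edges at its vertices.

The lemmas below involve a parameter $0<\beta<1$, and $n$ is always assumed to be large in terms of $\beta$. Put
$$
D=\lceil 40/\beta\rceil,\qquad \gamma=\beta^2/1000,\qquad C=136000,\qquad R=R(\beta)=\lceil (C+2)/\gamma\rceil .
$$
A vertex is {\em small} if its degree is at most $D$, {\em big} if its degree exceeds $n/1000$, and {\em dominant} if its degree exceeds $(1-\beta)n$.
A graph with at most $4n$ edges has at most $8000$ big vertices. We use three further facts.
\begin{enumerate}
\item[(F1)] By Tur\'an's theorem, a graph with $N$ vertices and at most $e$ edges has an independent set of size at least $N^2/(2e+N)$.
This is at least $N^2/(9n)$ if $N\le n$ and $e\le 4n$.
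\item[(F2)] A graph with $N$ vertices and $e$ edges has at least $N-e$ tree components.
\item[(F3)] A graph of order $n$ with at most $(2-\beta)n$ edges has at most $4n/D\le\beta n/10$ non-small vertices.
At most $(1-\beta/2)n$ of its small vertices have two or more non-small neighbors.
Hence at least $\beta n/4$ small vertices have at most one non-small neighbor.
\end{enumerate}

We start with two ways of finishing a packing.

\begin{lemma}\label{l:lll}
Let $e(G),e(H)\le 4n$, and let $f$ be a partial packing with at most $n/2$ pairs in which all big vertices are matched.
Suppose that in each graph the degrees of the vertices of open pairs sum to at most $n/1000$. Then $f$ extends to a packing.
\end{lemma}
\begin{proof}
Each graph has $N\ge n/2$ unmatched vertices. Take a uniformly random bijection between them.
A bad event of the first kind is that it contains a given pair that clashes with a pair of $f$, which must be an open one.
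A bad event of the second kind is that it contains two given pairs that clash with each other.
An unmatched vertex is involved in at most $n/1000$ events of the first kind, each of probability $1/N\le 2/n$.
It is involved in at most $(n/1000)\cdot 8n$ events of the second kind, each of probability $1/(N(N-1))\le 5/n^2$.
So the probabilities of the bad events involving one vertex sum to less than $1/16$.

Join two bad events if their prescriptions are incompatible, in which case they involve a common vertex.
Lu and Sz\'ekely \cite{LS} proved that this is a negative dependency graph. By the lopsided Local Lemma \cite{ES},
all bad events can therefore be avoided if there are numbers $x_E\in[0,1)$ with $\Pr[E]\le x_E\prod_{E'\sim E}(1-x_{E'})$ for every $E$.
Take $x_E=2\Pr[E]$. An event involves at most four vertices, so the product is at least $1-4\cdot 2/16=1/2$, as needed.
\end{proof}

\begin{lemma}\label{l:count}
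A partial packing that leaves more than $e(G)+e(H)$ vertices of $G$ unmatched extends to a packing.
\end{lemma}
\begin{proof}
If all unmatched vertices of one of the graphs are isolated, then every extension is a packing. Suppose this is not so.
The two graphs have more than $2(e(G)+e(H))$ unmatched vertices in total, so one of these vertices is isolated.
Match it with an unmatched non-isolated vertex of the other graph, and delete the edges at the latter.
The hypothesis is preserved, and we continue by induction.
\end{proof}

The next lemma is the central step. It applies the Alon--Yuster operation in both directions at once.

\begin{lemma}\label{l:none}
If $e(G),e(H)\le(2-\beta)n$ and neither graph has a dominant vertex, then $G$ and $H$ pack.
\end{lemma}
\begin{proof}
A {\em sunflower} with {\em kernel} $K$ is an independent set $S$ of small vertices such that $K\subseteq N(s)$ for all $s\in S$ and the
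{\em petals} $P(s)=N(s)\setminus K$ are pairwise disjoint. Petals may be empty. Note that the sets $\{s\}\cup P(s)$ are pairwise disjoint.

The Erd\H{o}s--Rado lemma \cite{ER} says that among more than $d!(r-1)^d$ distinct $d$-sets there are $r$ whose pairwise intersections all coincide.
Since $r$ equal sets also have this property, any $\beta n/4$ small vertices include a sunflower with $r$ members, where $r\to\infty$ with $n$.
After discarding at most half of the members, the degrees of the vertices in each petal sum to at most $8n/r=o(n)$.
All our sunflowers are chosen in this way. No vertex of a kernel is small, since $r\to\infty$.

\medskip\noindent{\em Stage 1. The vertices to be treated.}
By (F3), $G$ has a sunflower $S$ whose kernel is contained in $\{v\}$ for some vertex $v$, and $H$ has a sunflower $S_1'$
whose kernel is contained in $\{y\}$ for some vertex $y$. Also by (F3), every vertex has at least $\beta n/2$ small non-neighbors.
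Let $u$ be a small non-neighbor of $v$, and let $S_2'$ be a sunflower in $H$ consisting of non-neighbors of $y$.
Let $W$ consist of the big vertices of $G$, the vertex $v$ and the neighbors of $u$.
Let $W'$ consist of the big vertices of $H$, the vertex $y$ and the kernel of $S_2'$.
Both sets have bounded size, and $u\notin W$.

\medskip\noindent{\em Stage 2. The reserved sets.}
For each $w\in W$ choose a set $Z_w$ of $D$ small non-neighbors of $w$. Choosing greedily, we can make these sets pairwise disjoint,
with a union $Z$ that is independent and disjoint from $W\cup\{u\}$.
In the same way choose sets $Z'_{w'}$ in $H$ for $w'\in W'$, with a union $Z'$ that is independent and disjoint from $W'$.
The sets $N[Z]$ and $N[Z']$ have bounded size.

\medskip\noindent{\em Stage 3. The partners.}
We give each vertex of $W\cup W'$ its own partner in the other graph. Put $s(y)=u$ and $P(u)=\emptyset$. Choose
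$$
s(w')\in S\ \ (w'\in W'\setminus\{y\}),\qquad s(v)\in S_1',\qquad s(w)\in S_2'\ \ (w\in W\setminus\{v\}).
$$
Each choice has to avoid only a bounded set. We can therefore ensure that the sets $\{s\}\cup P(s)$, taken over all partners $s$,
are pairwise disjoint and miss $W\cup N[Z]$ and $W'\cup N[Z']$. For $s=u$ this uses $N(u)\subseteq W$.

Let $X$ be the set of partners that lie in $G$, and let $Y$ be the union of their petals. Define $X'$ and $Y'$ in $H$ likewise.
Every $s\in X$ has $N(s)\subseteq W\cup P(s)$. Thus $X$ is independent, and there are no edges between $Z$ and $X\cup Y$.
The same holds in $H$.

\medskip\noindent{\em Stage 4. The matching.}
For $w\in W$, match $w$ with $s(w)$, and match a subset of $Z_w$ with $P(s(w))$.
For $w'\in W'$, match $s(w')$ with $w'$, and match $P(s(w'))$ with a subset of $Z'_{w'}$.
This gives pairs of four types: $(W,X')$, $(X,W')$, $(Z,Y')$ and $(Y,Z')$. We check that no two clash.

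Pairs of the same type do not clash, because $X'$, $X$, $Z$ and $Z'$ are independent.
A pair of type $(Z,Y')$ does not clash with one of type $(X,W')$ or $(Y,Z')$, because $Z$ sends no edge to $X\cup Y$.
Nor does it clash with a pair $(w,s(w))$: if its vertex in $H$ is adjacent to $s(w)$, then its vertex in $G$ lies in $Z_w$ and is not adjacent to $w$.
The pairs of type $(Y,Z')$ are handled symmetrically.

It remains to compare $(w,s(w))$ with $(s(w'),w')$. Suppose that $w$ is adjacent to $s(w')$.
If $w'\ne y$, then $s(w')\in S$, so $w=v$, and $s(v)$ has no neighbor in $W'\setminus\{y\}$.
If $w'=y$, then $w$ is adjacent to $u$, so $w\ne v$, and $s(w)\in S_2'$ is not adjacent to $y$. There is no clash in either case.

All big vertices are now matched, and the pairs of the first two types are closed.
The vertices of the other pairs have total degree $o(n)$. Lemma \ref{l:lll} completes the packing.
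\end{proof}

To deal with dominant vertices we use small components.

\begin{lemma}\label{l:comp}
Let $e(G),e(H)\le 4n$, and let $f$ be a partial packing in which all dominant vertices of $H$ are matched.
Let $p$ be the sum of the degrees of those vertices of $H$ that lie in open pairs. Suppose that $G$ has $p+C$ components without matched vertices
which, together with the matched vertices of $G$, comprise at most $\gamma n$ vertices. Then $f$ extends to a packing.
\end{lemma}
\begin{proof}
Reserve these components, and note that they contain no big vertex and that $p+C\le\gamma n$.
Match the unmatched big vertices of $G$, one at a time, with unmatched vertices of $H$ that have degree at most $16$ and no neighbor in an open pair.
Such a step creates no clash. It is always possible, since at least $n/2$ vertices of $H$ have degree at most $16$,
at most $\gamma n+8000$ are matched, and at most $p+16\cdot8000\le\gamma n$ have a neighbor in an open pair.

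Let $Q$ be the set of unmatched vertices of $H$ that are big or now have a neighbor in an open pair. Then $|Q|\le p+17\cdot 8000=p+C$.
As long as some $y\in Q$ is unmatched, it has at least $\beta n/2$ unmatched non-neighbors.
By (F1), $y$ lies in an independent set of at least $\beta^2n/36\ge\gamma n$ unmatched vertices.
Match an unused reserved component with a subset of this set that contains $y$. This creates no clash.
When all of $Q$ is matched, every pair is closed and every big vertex is matched, so Lemma \ref{l:lll} applies.
\end{proof}

\begin{lemma}\label{l:one}
Let $e(G),e(H)\le 4n$, and suppose that $H$ has no dominant vertex. Let $v\in V(G)$ satisfy $e(G-v)\le(1-\beta)n$, let $x\in V(H)$,
and let $I$ be an independent set of $d(x)$ non-neighbors of $v$. If $|N[I]|\le n^{0.9}$ and $|N[N(x)]|\le(1-\beta/2)n$,
then some packing matches $v$ with $x$ and $I$ with $N(x)$.
\end{lemma}
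\begin{proof}
Match $v$ with $x$ and $I$ with $N(x)$. At least $\beta n/4$ vertices outside $N[N(x)]$ have degree at most $32/\beta$.
By (F1) we can match $N[I]\setminus I$ with an independent set of them. This is a partial packing.
The pairs that meet $I\cup\{v\}$ are closed, so $p\le 32n^{0.9}/\beta$ in the notation of Lemma \ref{l:comp}.

Delete the edges at $v$. By (F2), $G$ now has at least $\beta n$ components, and at least $\beta n/2$ of them have at most $2/\beta$ vertices.
Only $o(n)$ vertices are matched, so we can choose $p+C$ of these components that contain no matched vertex.
They have $o(n)$ vertices in total, and Lemma \ref{l:comp} applies.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{t:main}:}\,
We may assume that $\varepsilon\le 1/10$, and we set $\beta=\varepsilon/10$. With $j=k-1\ge 3$, the first bound in the theorem reads
\begin{equation}\label{e:main}
e(G)+e(H)<2n-2+j\left(\sqrt{j+1}-2\right).
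\end{equation}
The right side increases with $j$, so we may assume that $\Delta=n-1-j$.
Since $e(G)+e(H)<(3-10\beta)n$, there are at most two dominant vertices altogether.

\medskip\noindent{\em Case 1. One of the graphs, say $G$, has at most $n-R$ edges.}
By (F2), $G$ has at least $R$ tree components, and the smallest $C+2$ of them have at most $\gamma n$ vertices in total.
Since $j\ge3$, we can assign to each dominant vertex $y$ of $H$ its own non-dominant non-neighbor $z_y$.
For each such $y$ take one of these trees, $T$. If $T$ is a single vertex, match it with $y$.
Otherwise match a leaf of $T$ with $y$, its neighbor with $z_y$, and the rest of $T$ with an independent set of unmatched non-neighbors of $z_y$.
By (F1) such a set exists, even if we require it to avoid the other dominant vertex and its assigned non-neighbor.
All pairs are closed, and Lemma \ref{l:comp} applies with $p=0$.

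\medskip
From now on both graphs have more than $n-R$ edges. Each of them therefore has at most $(2-9\beta)n$ edges and at most one dominant vertex.
By Lemma \ref{l:none} we may assume that $G$ has a dominant vertex $v$. Let $J$ be the set of its non-neighbors.

\medskip\noindent{\em Case 2. $H$ has no dominant vertex.}
Here $|J|=j$ and $e(G-v)\le(1-\beta)n$, so it suffices to find $x$ and $I$ as in Lemma \ref{l:one}. By (\ref{e:main}),
\begin{equation}\label{e:two}
e(G-v)+e(H)-n<j\left(\sqrt{j+1}-1\right)\le\min\left\{j^{3/2},\binom j2\right\}.
\end{equation}
In particular $e(G-v)<j^{3/2}+R$. So the set $J_0$ of vertices of $J$ of degree at most $4(\sqrt j+R)$ has at least $j/2$ elements.
It contains an independent set of size $D$ if $j\ge j_0$, for a suitable constant $j_0=j_0(\beta)$.
Every $I\subseteq J_0$ of size at most $D$ has $|N[I]|=O(\sqrt n)$.

If $H$ has a vertex $x$ of degree at most $1$, take any $I\subseteq J_0$ of size $d(x)$.
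If $j\ge j_0$, use (F3) to choose a small vertex $x$ with at most one non-small neighbor, and take an independent $I\subseteq J_0$ of size $d(x)$.
In both situations $|N[N(x)]|\le(1-\beta)n+O(1)$, as required.

Suppose finally that $j<j_0$ and that $H$ has minimum degree at least $2$. Then $e(H)\ge n$.
By (\ref{e:two}), both $e(G-v)$ and $\sum_{z\in V(H)}(d(z)-2)$ are bounded, and $e(G-v)<\binom j2$.
Thus $H$ has bounded maximum degree and a vertex $x$ of degree $2$, and we let $I$ consist of two non-adjacent vertices of $J$.

\medskip\noindent{\em Case 3. $H$ has a dominant vertex $y$.}
Let $J'$ be the set of non-neighbors of $y$, and put
$$
j_1=|J|,\quad j_2=|J'|,\quad e_1=e(G-v),\quad e_2=e(H-y),\quad d_i=2e_i/j_i .
$$
Then $j\le j_1,j_2\le\beta n$ and $e_1+e_2\le(1-8\beta)n$, and (\ref{e:main}) becomes
\begin{equation}\label{e:three}
(e_1-j_1)+(e_2-j_2)<j\left(\sqrt{j+1}-2\right).
\end{equation}
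Let $\alpha_1$ and $\alpha_2$ be the independence numbers of $G[J]$ and $H[J']$.
Let $\delta_1$ be the least degree in $G$ of a vertex of $J$, and let $\delta_2$ be the least degree in $H$ of a vertex of $J'$.
We have $\delta_i\le d_i$, and $\alpha_i\ge j/(d_i+1)$ by (F1).

We claim that $\delta_2\le\alpha_1$ or $\delta_1\le\alpha_2$. Otherwise $d_2\ge\alpha_1+1$ and $d_1\ge\alpha_2+1$. Then $d_1,d_2\ge2$ and
$$
(d_1+1)(d_2-1)\ge j,\qquad (d_2+1)(d_1-1)\ge j .
$$
Adding these gives $d_1d_2\ge j+1$. The left side of (\ref{e:three}) is then
$$
j_1\left(\frac{d_1}2-1\right)+j_2\left(\frac{d_2}2-1\right)\ge j\left(\frac{d_1+d_2}2-2\right)\ge j\left(\sqrt{j+1}-2\right),
$$
a contradiction.

By symmetry assume that $\delta_2\le\alpha_1$. Match $v$ with a vertex $x\in J'$ of degree $\delta_2$, and match an independent set $I\subseteq J$ with $N(x)$.
If $G-v$ has an isolated vertex $u\notin I$, match $u$ with $y$. There is no clash, because $x$ and $y$ are not adjacent.

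If there is no such $u$, then $e_1\ge n/3$, so $j^{3/2}\ge n/4$ by (\ref{e:three}).
Hence $d(x)\le 2n/j<j-1$, and there is a non-neighbor $x'\in J'$ of $x$.
By (F2), $G-v$ has at least $8\beta n-1>|I|$ tree components, so one of them is disjoint from $I$.
It has a leaf $u$, whose neighbor in that tree we call $u'$. Match $u$ with $y$ and $u'$ with $x'$.
There is no clash, since $\{x,x',y\}$ is independent and neither $u$ nor $u'$ has a neighbor in $I$.

Either way, the pairs $(v,x)$ and $(u,y)$ are closed. After deleting the edges at $v$ and at $y$, at most $(1-8\beta)n$ edges remain,
while at least $(1-\beta)n-3$ vertices of $G$ are unmatched. Lemma \ref{l:count} finishes the proof.
\qed

\bigskip\noindent
{\bf Proof of Corollary \ref{c:zak}:}\,
If $\Delta\le n/1000$, apply Lemma \ref{l:lll} to the empty partial packing.
Otherwise write $\Delta=n-k$, so that $e(G)+e(H)\le 2n+k-7<(3-1/1000)n$.
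For $k=2,3$ the theorem of Bollob\'as and Eldridge quoted in the introduction applies.
For $k\ge4$ we have $3k-7<(k-1)\sqrt k$. This is clear for $k\ge 9$ and is checked directly for $4\le k\le 8$.
So Theorem \ref{t:main} applies with $\varepsilon=1/1000$.
\qed

\section{Wojda's conjecture for digraphs}

Here we prove Theorem \ref{t:wojda}. We need the following known observation (see \cite{BVW}).
\begin{enumerate}
\item[(F4)] Two digraphs of order $N$ with at most $N-1$ arcs each pack.
\end{enumerate}
Indeed, for $N\ge 2$ a random bijection produces on average at most $(N-1)^2/(N(N-1))<1$ common arcs.
The first two cases below are close in spirit to \cite{CZ}. The small values of $m$ are reached through Lemmas \ref{l:none} and \ref{l:one}.

\bigskip\noindent
{\it Proof of Theorem \ref{t:wojda}.}\,
Put $q=\lfloor n/m\rfloor$. Let $\vec G$ have at most $n-m$ arcs, let $\vec H$ have at most $2n-q-1$ arcs, and let $G$ and $H$ be their underlying graphs.
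Neighbors, components and independent sets refer to $G$ and $H$.
At least $m$ components of $\vec G$ have fewer arcs than vertices, and these are oriented trees. Let $T$ be a smallest one and let $t\le q$ be its order.
Then $\vec G-T$ has at most $n-t-1$ arcs. By (F4) we are done if we find a set $S$ of $t$ vertices such that
\begin{equation}\label{e:S}
\mbox{$T$ packs with $\vec H[S]$, and $\vec H-S$ has at most $n-t-1$ arcs.}
\end{equation}

For a vertex $y$ of $\vec H$, let $a(y)$ be the number of arcs at $y$. Let $P^+(y)$ be the set of other vertices that receive no arc from $y$,
and let $P^-(y)$ be the set of other vertices that send no arc to $y$. Thus
$$
|P^+(y)|+|P^-(y)|=2n-2-a(y).
$$

\noindent{\em Case 1. Some $y$ has $a(y)\ge n$.}
The digraph $\vec H-y$ has $r\le n-q-1$ arcs, so the second part of (\ref{e:S}) holds for every $S$ containing $y$. We may assume that $t\ge2$.

If $P^-(y)=\emptyset$, then $|P^+(y)|=2n-2-a(y)\ge q-1+r$. By (F2), $P^+(y)$ contains an independent set of size $t-1$.
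Match a source of $T$ with $y$ and the rest of $T$ with this set. The case $P^+(y)=\emptyset$ is symmetric.

If both sets are nonempty, take a leaf $x$ of $T$ with neighbor $w$. Choose $z\in P^+(y)$ if the arc between them leaves $x$, and $z\in P^-(y)$ otherwise.
As $H-y$ has at least $q$ components, $z$ lies in an independent set of size $t-1$ in $H-y$.
Match $x$ with $y$ and $T-x$ with this set, sending $w$ to $z$. In each situation (\ref{e:S}) holds.

\medskip
From now on $a(y)\le n-1$ for all $y$, so one of $P^+(y)$ and $P^-(y)$ has at least $(n-1)/2$ elements.
Consequently, while at most $n/100$ pairs are matched, any unmatched $y$ can be {\em covered} by any unused oriented tree component
of order at most $n/100$. To do so, match $y$ with a source (or a sink) of the tree, and match the rest of the tree with an independent set of
unmatched vertices in $P^+(y)$ (respectively, $P^-(y)$). Such a set exists by (F1).

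\medskip\noindent{\em Case 2. $m\ge R_0$, where $R_0=R(1/4)$.}
Take $\beta=1/4$. The smallest $C+2$ oriented tree components have at most $\gamma n$ vertices in total, and $H$ has at most two dominant vertices.
Cover these by at most two of the trees, and delete the edges of the trees used.
Lemma \ref{l:comp}, with $p=0$, extends this to a bijection that packs the digraphs.

\medskip
We may now assume that $m<R_0$, and we set $\beta=1/(10R_0)$. Then $q\ge10\beta n$, so $\vec H$ has at most $(2-10\beta)n$ arcs.
If neither $G$ nor $H$ has a dominant vertex, then they pack by Lemma \ref{l:none}, and so do the digraphs. Two cases remain.

\medskip\noindent{\em Case 3. $G$ has a dominant vertex $v$.}
Since $\vec G$ has fewer than $n$ arcs, at least $(1-3\beta)n$ neighbors of $v$ lie in only one arc.
Reversing both digraphs if necessary, we get a set $L$ of at least $n/3$ vertices whose only arc comes from $v$.
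As $t\le n/2$, the tree $T$ does not contain $v$, and so $t\le\beta n$.

At least $5\beta n$ vertices of $\vec H$ have out-degree at most $1$, so one of them, $y$, has $a(y)\le1/\beta$.
Match $v$ with $y$. If $y$ has an out-neighbor, cover it by $T$. The neighbors of $y$ that are still unmatched receive no arc from $y$,
and we match them with vertices of $L$. No arc has been mapped to an arc, and all pairs are closed.
The unmatched part of $\vec G$ has at most $\beta n$ arcs. By (F1) we can match their ends with an independent set of unmatched vertices,
and we complete the bijection arbitrarily.

\medskip\noindent{\em Case 4. $H$ has a dominant vertex $y$, and $G$ has none.}
Put $\ell=\lceil n^{1/4}\rceil$, and note that $e(H-y)\le(1-\beta)n$.

Suppose first that both $P^+(y)$ and $P^-(y)$ have at least $\ell$ elements. Let $x$ be a vertex of $T$ of degree at most $1$.
If $x$ is isolated, put $I=\emptyset$. Otherwise choose $z$ in $P^+(y)$ or $P^-(y)$ according to the direction of the arc at $x$, as in Case 1,
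and with degree at most $2n/\ell$ in $H-y$. Delete the edge $yz$ from $H$ if it is present, and put $I=\{z\}$.
Lemma \ref{l:one}, with the roles of the graphs exchanged, gives a packing that matches $x$ with $y$ and $N(x)$ with $I$.
By the choice of $z$, it also packs the digraphs.

By symmetry it remains to treat the case $|P^-(y)|<\ell$. Write $P=P^+(y)$.
Then $n-\ell\le a(y)\le n-1$ and $|P|\ge n-\ell$. Hence $\vec H-y$ has at most $n-q+\ell-1$ arcs, and $H[P]$ has more than $q-2\ell$ components.
We verify (\ref{e:S}) for a set $S=\{y\}\cup S_0$ with $S_0\subseteq P$, matching a source $x$ of $T$ with $y$.
It is enough that $T-x$ packs with $\vec H[S_0]$ and that $\vec H-S$ has at most $n-t-1$ arcs.
If $t\le q-2\ell$, then any independent set $S_0\subseteq P$ of size $t-1$ has both properties.

Let $t>q-2\ell$. At most $\ell^2$ arcs miss $P$. So, by repeatedly removing a vertex of $P$ that lies in a remaining arc, we find a set
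$S_1\subseteq P$ of size at most $\ell$ such that $\vec H-y-S_1$ has at most $n-q-1\le n-t-1$ arcs.
Add to $S_1$ one vertex from each of $t-3\ell$ components of $H[P]$ that miss $S_1$.
Then add at most $3\ell$ further vertices $z\in P$ with $a(z)\le12$, to obtain a set $S_0$ of size $t-1$.
These vertices are available, since $t\le n/2$ and fewer than $n/3$ vertices have $a(z)>12$.
The set $S_0$ spans at most $\ell^2+36\ell\le t-2$ arcs, so $T-x$ packs with $\vec H[S_0]$ by (F4).
\qed

\section{Concluding remarks}

Let $g(n,k)$ be the least value of $e(G)+e(H)$ over all pairs of graphs of order $n$ and maximum degree at most $n-k$ that do not pack.
Fix $\varepsilon>0$ and let $n$ be large. Theorem \ref{t:main} and the first construction in the introduction,
used with $s=\lceil\sqrt k\,\rceil$, give
$$
g(n,k)=2n+k^{3/2}+O(k)\qquad\mbox{for } 4\le k\le(1-\varepsilon)n^{2/3}.
$$
For the squares in this range they give the exact value $2n-2k+(k-1)\sqrt k$. We have not determined the exact value for all other $k$.
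With the second construction we obtain $g(n,k)=(3-o(1))n$ for $n^{2/3}\le k\le n/3$.
That construction also shows that the constant $2$ in Lemma \ref{l:none} cannot be increased, and it may well be extremal.

\bigskip\noindent
{\it Question.}\, Is $g(n,k)=3n-8$ for all large $n$ and all $k$ with $2n^{2/3}\le k\le n/3$?

\bigskip\noindent
The use of sunflowers makes our thresholds for $n$ very large. Some threshold is necessary in Corollary \ref{c:zak}.
We know of no such obstacle for Theorem \ref{t:wojda}, and Wojda's conjecture for the remaining finitely many values of $n$ is not settled here.

\end{document}
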